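\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}

\title{Antidirected trees in oriented graphs\\ without regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short elementary proof of a theorem of Stein and Z\'arate-Guer\'en: if $n$ is large and $k\ge\eta n$, then minimum semidegree above $(1+\eta)\frac k2$ forces every balanced antidirected tree with $k$ edges and polylogarithmic maximum degree in an oriented graph of order $n$. We take a largest partial embedding, erase a random part of it, and greedily put back more than we erased. No regularity lemma, matching or packing argument is needed, and the only result we quote in the proof is Hoeffding's inequality.

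The argument allows the maximum degree of the tree to be a small power of $n$, and it lets us send any one vertex of the tree to any vertex of the host.
\end{abstract}

\section{Introduction}

How large do the degrees of a graph have to be before a given tree must appear in it? For an oriented graph $D$, the usual measure is the \emph{minimum semidegree} $\delta^0(D)$, the smallest number that occurs as an in-degree or out-degree in $D$. If $\delta^0(D)\ge k$, then any oriented tree with $k$ edges can be embedded greedily. Jackson~\cite{jackson} proved that about half of this is enough for the directed path, and Stein proposed that the orientation of the path should not matter.

\begin{conjecture}[Stein \cite{survey}]\label{conj}
If $D$ is an oriented graph and $\delta^0(D)>\frac k2$, then all orientations of the $k$-edge path occur in $D$.
\end{conjecture}

An oriented tree is \emph{antidirected} if each of its vertices is a source or a sink, and it is then called \emph{balanced} if it has equally many of both. For antidirected paths, a series of bounds (see~\cite{gs,ks,st}) led to the theorem of Gao and Lo~\cite{gl} that $\delta^0(D)\ge t$ forces such a path with $2t-1$ edges. For antidirected trees, Stein and Z\'arate-Guer\'en obtained the following asymptotic result, which is the main theorem of~\cite{sz}.

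\begin{theorem}[Stein and Z\'arate-Guer\'en \cite{sz}]\label{thm:sz}
Let $\eta\in(0,1)$ and $c\in\mathbb N$, let $n$ be sufficiently large in terms of $\eta$ and $c$, and let $k\ge\eta n$. If $D$ is an oriented graph of order $n$ with $\delta^0(D)>(1+\eta)\frac k2$, and $T$ is a balanced antidirected tree with $k$ edges and $\Delta(T)\le(\log n)^c$, then $D$ contains $T$.
\end{theorem}

The error term and the bound on $\Delta(T)$ cannot both be dropped. Gutin and Hao~\cite{gh} found counterexamples with $\delta^0(D)>\frac k2$ and $\Delta(T)=O(n/\log n)$.

The proof in~\cite{sz} applies the diregularity lemma and finds a large matching in the reduced oriented graph whose edges are linked by antidirected walks. A packing lemma distributes small subtrees of $T$ among the matching edges, and an embedding lemma for regular pairs puts them in place. The only other proof we know of is due to Kontogeorgiou, Santos and Stein~\cite{kss}. They find the matching much more quickly, but they keep the diregularity lemma and the packing and embedding lemmas of~\cite{sz}.

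Our proof replaces all four ingredients by a single exchange argument, carried out in the host graph itself. It gives the following statement.

\begin{theorem}\label{thm:main}
For each $\eps\in(0,\frac1{10})$ there is $n_0$ such that the following holds for all $n\ge n_0$ and $t\in\mathbb N$. Let $D$ be an oriented graph of order $n$ with $\delta^0(D)\ge t+6\eps n$. Let $T$ be an antidirected tree with at most $t$ sources, at most $t$ sinks, and $\Delta(T)\le n^{\eps^2/15}$. Then $D$ contains $T$.
\end{theorem}

To deduce Theorem~\ref{thm:sz}, take $t=\frac{k+1}2$ and $\eps=\frac{\eta^2}{24}$. For large $n$ we have $(\log n)^c\le n^{\eps^2/15}$ and $(1+\eta)\frac k2\ge t-\frac12+\frac{\eta^2}2n\ge t+6\eps n$.

A refinement of Theorem~\ref{thm:sz}, given in~\cite[Theorem~5.2]{sz}, sends a chosen vertex of $T$ into a chosen set of at least $\eta n$ vertices of $D$. With a short additional argument, we can replace this set by a single vertex.

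\begin{theorem}\label{thm:root}
In Theorem~\ref{thm:main}, for any $x\in V(T)$ and $v\in V(D)$, the embedding can be chosen so that it maps $x$ to $v$.
\end{theorem}

Section~\ref{sec:sketch} explains the idea and its relation to earlier work, and Section~\ref{sec:prel} contains the preliminaries. In Section~\ref{sec:funnels} we prove two lemmas about undirected graphs. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main} and Theorem~\ref{thm:root} in Section~\ref{sec:root}. We close with some remarks in Section~\ref{sec:concl}.

\section{Proof sketch}\label{sec:sketch}

\paragraph{The exchange.}
We cut $T$ into small pieces by removing a small set $W$. We embed $W$, and then as many pieces as possible. Suppose a piece is missing, and let $S$ be a set of linearly many unoccupied vertices.

Erase each embedded piece independently with a small probability $p$. Every vertex of $D$ now has roughly $p\,\delta^0(D)$ or more unoccupied out-neighbours. The erased pieces and the missing piece together have at most about $pt$ sinks and $pt$ sources. So each out-neighbourhood has room for all of these sinks, provided the sources go elsewhere. We send the sources to $S$, where there is ample space because $p$ is small. Thus we can greedily embed one more piece than we erased.

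\paragraph{Funnels.}
For this to work, we must steer each piece from the image of $W$ to $S$, and back again where necessary. We therefore work in a well-connected part of $D$, which we call a core. For every large target set, each vertex of a core has linearly many preferred neighbours, and moving to preferred neighbours always leads to the target in boundedly many steps. We call such a system of preferences a funnel. Since $\Delta(T)$ is small, only $o(n)$ vertices of $T$ are spent on steering.

\paragraph{Origin of the tools.}
Cutting a tree into small pieces goes back at least to Ajtai, Koml\'os and Szemer\'edi~\cite{aks}. Using a few levels of each piece to travel through the host is an idea from~\cite{bps,sz}. The bipartite graph of Section~\ref{sec:notation} is folklore, and the count behind~\eqref{eq:large} below appears in the proof of~\cite[Lemma~4.6]{sz}. Cores are relatives of the cut-dense graphs used for tree embedding in~\cite{pok}, and we find them by an extremal choice in the tradition of Mader~\cite{mader} and of Koml\'os and Szemer\'edi~\cite{ksz}. The blue vertices of Section~\ref{sec:main} form a random reservoir, as in~\cite{rrs}. The exchange itself resembles the classical augmentation that trades one edge of a matching for two edges at uncovered vertices, which~\cite{kss,sz} apply in the reduced graph.

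\section{Preliminaries}\label{sec:prel}

\subsection{Basic notation}\label{sec:notation}

From now on, $\eps\in(0,\frac1{10})$ is fixed, $n$ is sufficiently large in terms of $\eps$, and
\[
\ell:=\lceil 2/\eps^2\rceil .
\]
The bounds hidden in $O(\cdot)$ and $o(\cdot)$ depend only on $\eps$. Since $\ell\le3/\eps^2$, the assumption $\Delta(T)\le n^{\eps^2/15}$ implies $\Delta(T)^\ell\le n^{1/5}$.

We write \emph{antitree} for an antidirected tree with at least one edge. Paths, distances and degrees in an antitree refer to the underlying tree. The \emph{depth} of a vertex of a rooted tree is its distance from the root.

The \emph{double cover} of an oriented graph $D$ is the bipartite graph $G$ with classes $V^+=\{v^+:v\in V(D)\}$ and $V^-=\{v^-:v\in V(D)\}$, in which $u^+v^-$ is an edge exactly when $D$ has an edge from $u$ to $v$. The \emph{projection} $\pi$ sends both $v^+$ and $v^-$ to $v$. It is injective on each class, and hence on each neighbourhood in $G$.

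\begin{definition}[placement]
Let $T$ be an antitree and $U\subseteq V(T)$. A \emph{placement} of $U$ is a map $\varphi:U\to V(G)$ that sends sources to $V^+$, sinks to $V^-$ and adjacent vertices to adjacent vertices, and for which $\pi\circ\varphi$ is injective. The vertices of $D$ in the image of $\pi\circ\varphi$ are \emph{occupied}.
\end{definition}

If $\varphi$ is a placement of $V(T)$, then $\pi\circ\varphi$ embeds $T$ in $D$.

\subsection{Tree decompositions}

We need a small set that cuts a tree into small pieces, and whose own components lie far apart.

\begin{definition}[skeleton; piece]\label{def:skel}
A \emph{skeleton} of a rooted tree $T$ is a set $W$ of at most $4\ell\sqrt n$ vertices, including the root, such that
\begin{enumerate}[(i)]
\item each component of $T-W$ has at most $\sqrt n$ vertices, and
\item each path of length at most $2\ell$ with both ends in $W$ lies entirely in $W$.
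\end{enumerate}
The components of $T-W$ are called \emph{pieces}.
\end{definition}

\begin{lemma}\label{lem:skel}
Let $T$ be a rooted tree with at most $n$ vertices, and let $R$ be a set of at most $\sqrt n$ vertices that includes the root. Then $T$ has a skeleton $W\supseteq R$.
\end{lemma}

\begin{proof}
Start with $W=R$. While more than $\sqrt n$ vertices of $T$ remain, take a deepest vertex whose remaining subtree has more than $\sqrt n$ vertices, add it to $W$, and discard this subtree. At the end, (i) holds and $|W|\le2\sqrt n$.

Next, while some path violates (ii), add its vertices to $W$. As $T$ is a tree, the ends of such a path lie in different components of $T[W]$. So each step lowers the number of these components, and it adds at most $2\ell-1$ vertices. Hence we finish with $|W|\le 2\ell\cdot2\sqrt n$.
\end{proof}

\subsection{Concentration}

The following inequality is the only result we use without proof.

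\begin{lemma}[Hoeffding \cite{hoeffding}]\label{lem:hoeff}
Let $Z$ be a sum of independent random variables $Z_1,\dots,Z_m$ with $0\le Z_i\le b_i$, where $b_i>0$. Then for all $a>0$,
\[
\mathbb P\big(|Z-\mathbb EZ|\ge a\big)\le2\exp\Big(-2a^2\Big/\sum_i b_i^2\Big).
\]
\end{lemma}

\section{Cores and funnels}\label{sec:funnels}

We first find the subgraph in which the embedding will take place.

\begin{definition}[core]
A non-empty graph $H$ is a \emph{core} if for each non-empty set $S\subsetneq V(H)$, some vertex of $H-S$ has at least $\eps|S|$ neighbours in $S$.
\end{definition}

\begin{lemma}\label{lem:core}
Every non-empty graph $G$ contains a core $H$ with $\delta(H)\ge\delta(G)-\eps|G|$.
\end{lemma}

\begin{proof}
Choose a non-empty induced subgraph $H$ that maximises $\delta(H)-\eps|H|$. Comparing $H$ with $G$ gives the bound on $\delta(H)$. Comparing $H$ with $H-S$ gives $\delta(H-S)\le\delta(H)-\eps|S|$, so a vertex of minimum degree in $H-S$ has at least $\eps|S|$ neighbours in $S$.
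\end{proof}

For the rest of this section, $H$ is a subgraph of the double cover of an oriented graph of order $n$, and $S\subseteq V(H)$ lies in one of the two classes.

\begin{definition}[$F$-walk; funnel]
Given sets $F(v)\subseteq N_H(v)$ for all $v\in V(H)$, an \emph{$F$-walk} of length $j$ is a sequence $v_0,\dots,v_j$ with $v_i\in F(v_{i-1})$ for $1\le i\le j$. We call $F$ a \emph{funnel into $S$} if
\begin{enumerate}[(i)]
\item $|F(v)|\ge\eps^2n$ for all $v\in V(H)$, and
\item whenever an $F$-walk of length at least $\ell$ ends at a vertex $v$ in the class of $S$, we have $v\in S$ and $|F(v)|\ge\delta(H)-\eps n$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:funnel}
If $H$ is a core with $\delta(H)\ge3\eps n$, and $|S|\ge\eps n$, then there is a funnel into $S$.
\end{lemma}

\begin{proof}
Start with $X=S$, and let $Y$ consist of all vertices of $H$ in the other class. As long as possible, delete from $Y$ a vertex with fewer than $\eps^2n$ neighbours in $X$, or delete from $X$ a vertex with more than $\eps n$ neighbours in $H-Y$.

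Whenever a vertex leaves $Y$, mark its edges to the current set $X$. At most $\eps^2n^2$ edges are marked in total, and each vertex that leaves $X$ lies on more than $\eps n$ of them. So fewer than $\eps n$ vertices leave $X$, and we end with $X\ne\emptyset$.

For $v\in X\cup Y$, set $F(v):=N_H(v)\cap(X\cup Y)$. Then $|F(v)|\ge\eps^2n$ for $v\in Y$, and $|F(v)|\ge\delta(H)-\eps n\ge2\eps n$ for $v\in X$. In particular, $|X\cup Y|\ge2\eps n$.

Since $H$ is a core, we can list its vertices, beginning with those of $X\cup Y$, so that every further vertex $v$ has at least $2\eps^2n$ earlier neighbours. For such $v$, let $F(v)$ consist of the neighbours that stand at least $\eps^2n$ places before $v$. Then (i) holds.

Until an $F$-walk enters $X\cup Y$, each step moves it at least $\eps^2n$ places towards the beginning of the list. As $|H|\le2n\le\ell\eps^2n$, it enters $X\cup Y$ within $\ell$ steps, and it never leaves again. This gives (ii).
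\end{proof}

\section{Antitrees: The proof of Theorem~\ref{thm:main}}\label{sec:main}

Both of our theorems follow from the next lemma, which says that it is enough to place a skeleton.

\begin{lemma}\label{lem:ext}
Let $D$ be an oriented graph of order $n$, and let $H$ be a core in its double cover with $\delta(H)\ge t+3\eps n$. Let $T$ be a rooted antitree with at most $t$ sources, at most $t$ sinks and $\Delta(T)\le n^{\eps^2/15}$, and let $W$ be a skeleton of $T$. Suppose a placement of $W$ maps every vertex that has a neighbour outside $W$ into $H$. Then it extends to a placement of $V(T)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:core}, the double cover of $D$ contains a core $H$ with $\delta(H)\ge t+3\eps n$. Root $T$ anywhere. Since $|T|\le2t\le2\delta^0(D)<n$, Lemma~\ref{lem:skel} gives a skeleton $W$. As $T[W]$ is a forest and $|W|<\delta(H)$, we can place $W$ greedily in $H$, in order of depth. Now apply Lemma~\ref{lem:ext}.
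\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ext}]
Extend the given placement to as many whole pieces as possible, mapping these pieces into $H$. Call the result $\varphi$, and suppose for a contradiction that some piece $P$ is not placed.

\paragraph{Finding unoccupied vertices.}
We claim that
\begin{equation}\label{eq:large}
n\ge|\pi(V(H))|\ge2\delta(H)\ge2t+6\eps n .
\end{equation}
Only the middle inequality needs proof. If $H$ contains both $v^+$ and $v^-$ for some $v$, then their neighbourhoods have disjoint projections, because $D$ is oriented. Otherwise $\pi$ is injective on $V(H)$, and $H$ has at least $\delta(H)$ vertices in each class. This proves~\eqref{eq:large}.

At most $2t$ vertices are occupied. So one of the classes contains a set $S\subseteq V(H)$ with $|S|\ge\eps n$ such that no vertex of $\pi(S)$ is occupied. Reversing all edges of $D$ and $T$ swaps the classes, so we may assume that $S\subseteq V^+$.

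\paragraph{Choosing the funnels.}
Consider any $w\in W$ that has a parent outside $W$. Its \emph{stem} consists of the first $\ell$ vertices after $w$ on the path from $w$ to the root. By Definition~\ref{def:skel}(ii), and since the root is in $W$, the stem exists and avoids $W$. So it lies in a single piece. Different stems are disjoint, as otherwise two vertices of $W$ would be joined through their stems by a path of length at most $2\ell$.

By Lemma~\ref{lem:funnel}, there are a funnel $F$ into $S$ and, for each such $w$, a funnel $F_w$ into $N_H(\varphi(w))$. For $x\in V(T)\setminus W$, set $F_x:=F_w$ if $x$ is on the stem of $w$, and $F_x:=F$ if $x$ is on no stem.

Call a vertex of $T$ \emph{near} if it is within distance $2\ell$ of $W$, and \emph{far} otherwise. The number of near vertices is at most
\begin{equation}\label{eq:near}
|W|(2\ell+1)\Delta(T)^{2\ell}=O(n^{1/2+2/5})=o(n).
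\end{equation}

\paragraph{Making room.}
Partition $V(D)\setminus\pi(\varphi(W))$ into \emph{blocks}: the vertices occupied by one placed piece form a block, and each unoccupied vertex is a block by itself. Colour the blocks independently, red with probability $\eps^2$, blue with probability $\eps^3$, and white otherwise.

Blocks have at most $\sqrt n$ vertices, so the squares of their sizes sum to at most $n^{3/2}$. By Lemma~\ref{lem:hoeff}, the number of vertices of a given colour in a given set $A\subseteq V(D)$ is within $n^{4/5}$ of its mean, except with probability at most $2\exp(-2n^{1/10})$. We apply this to all sets $\pi(F_x(u))$ with $x\in V(T)\setminus W$ and $u\in V(H)$, to the set occupied by sources, and to the set occupied by sinks. These are $O(n^2)$ sets, and $|W|=o(n)$. So we can fix a colouring in which each of these sets $A$ has
\begin{equation}\label{eq:colours}
\eps^2|A|\pm o(n)\text{ red},\quad \eps^3|A|\pm o(n)\text{ blue},\quad (1-\eps^2-\eps^3)|A|\pm o(n)\text{ white vertices.}
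\end{equation}

Erase from $\varphi$ all pieces whose blocks are red or blue. Now no red or blue vertex is occupied, and neither is any vertex of $\pi(S)$. Let $Q$ be the set of all vertices in $P$ or in an erased piece, and set $s:=\eps^2(t+\eps n)$. By~\eqref{eq:large}, we have $t\le n/2$ and $s\le\eps^2n/2$. By~\eqref{eq:colours}, the number of sources in $Q$ and the number of sinks in $Q$ are each at most
\begin{equation}\label{eq:Q}
(\eps^2+\eps^3)t+o(n)+|P|\le s .
\end{equation}

\paragraph{The embedding.}
We go through the vertices $x\in Q$ in order of depth. The parent of $x$ lies in $W$ or in the piece of $x$, so it already has an image $u\in V(H)$. We choose $\varphi(x)\in F_x(u)$ so that its projection is unoccupied and is
\[
\text{blue if $x$ is near,}\qquad\text{red if $x$ is a far sink,}\qquad\text{white if $x$ is a far source.}
\]
Let us check that this is always possible.

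If $x$ is near, then $\pi(F_x(u))$ has at least $\eps^5n-o(n)$ blue vertices by~\eqref{eq:colours}. Only $o(n)$ of them are occupied, by~\eqref{eq:near}.

Now let $x$ be far. Then $x$ and the next $\ell$ vertices on its path to the root all have distance more than $\ell$ from $W$. So they lie in the same piece and on no stem. Hence $F_x=F$, and $u$ is the end of an $F$-walk of length $\ell$.
\begin{itemize}
\item If $x$ is a sink, then $u\in V^+$, and so $|F(u)|\ge\delta(H)-\eps n\ge t+2\eps n$. Thus $\pi(F(u))$ has at least $\eps^2(t+2\eps n)-o(n)>s$ red vertices. Only sinks from $Q$ occupy red vertices, so by~\eqref{eq:Q} one of them is still unoccupied.
\item If $x$ is a source, then each vertex of $F(u)$ lies in $V^+$ and ends an $F$-walk of length $\ell+1$. So $F(u)\subseteq S$. Further, $\pi(F(u))$ has at least $(1-\eps^2-\eps^3)\eps^2n-o(n)>\eps^2n/2\ge s$ white vertices. Only sources from $Q$ occupy white vertices of $\pi(S)$, so by~\eqref{eq:Q} one of them is still unoccupied.
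\end{itemize}

We have thus mapped all of $Q$ into $H$, keeping $\pi\circ\varphi$ injective and respecting the edge from each vertex of $Q$ to its parent. The only other new edges join a vertex $x\in Q$ to a child $w\in W$. In that case the stem of $w$ lies in $Q$, and so $\varphi(x)$ ends an $F_w$-walk of length $\ell$. As $\varphi(x)$ and $\varphi(w)$ are in opposite classes, it follows that $\varphi(x)\in N_H(\varphi(w))$.

So we have a placement of $W$, of all previously placed pieces, and of $P$, with all these pieces mapped into $H$. This contradicts the choice of $\varphi$.
\end{proof}

The proofs of Theorems~\ref{thm:main} and~\ref{thm:sz} are now complete.

\section{Prescribed roots: The proof of Theorem~\ref{thm:root}}\label{sec:root}

The prescribed vertex need not lie in a suitable core, so we use the first levels of $T$ to walk from it into one.

\paragraph{Choosing the core.}
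Let $G$ be the double cover of $D$. Set $r:=v^+$ if $x$ is a source, and $r:=v^-$ otherwise. Take a maximal family $H_1,\dots,H_q$ of disjoint cores in $G$, each of minimum degree at least $t+3\eps n$. Then $q\ge1$ by Lemma~\ref{lem:core}, and $q\le\frac1{3\eps}$ because each $H_i$ has at least $6\eps n$ vertices.

By Lemma~\ref{lem:core} and maximality, every non-empty subgraph of $G$ that avoids these cores has minimum degree less than $t+5\eps n\le\delta(G)-\eps n$. So we can list $V(G)$, beginning with the cores, in such a way that every further vertex has at least $\eps n$ earlier neighbours. Label the vertices of $H_i$ with $i$. Give each further vertex in turn a label that is most frequent among its earlier neighbours. It then has at least $\eps n/q\ge2\eps^2n$ earlier neighbours with its own label.

Let $i$ be the label of $r$, and set $H:=H_i$. For $u\in V(H)$, let $F(u):=N_H(u)$. For any other vertex $u$ with label $i$, let $F(u)$ consist of its neighbours with label $i$ that stand at least $\eps^2n$ places before it. As in the proof of Lemma~\ref{lem:funnel}, all these sets have size at least $\eps^2n$, and every $F$-walk of length $\ell$ from $r$ ends in $H$.

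\paragraph{Placing the skeleton.}
Root $T$ at $x$. At most $(\ell+1)n^{1/5}\le\sqrt n$ vertices have depth at most $\ell$, so by Lemma~\ref{lem:skel} some skeleton $W$ contains all of them. We place $W$ in order of depth, starting with $\varphi(x):=r$. A vertex whose parent $y$ is in $W$ goes to $F(\varphi(y))$, and any other vertex goes to the appropriate class of $H$. Since $|W|<\eps^2n$, we can keep $\pi\circ\varphi$ injective.

All vertices of depth $\ell$ are mapped into $H$, and by induction so are all deeper vertices of $W$. Vertices of smaller depth have no neighbours outside $W$. So Lemma~\ref{lem:ext} applies, and gives an embedding of $T$ that maps $x$ to $v$.\qed

\section{Conclusion}\label{sec:concl}

\paragraph{Edge density.}
For Theorem~\ref{thm:main}, it is enough that some subgraph of the double cover has minimum degree at least $t+6\eps n$, since we can apply Lemma~\ref{lem:core} to that subgraph (and $|T|\le n$ then follows from~\eqref{eq:large}). If $D$ has more than $(1+\eta)(k-1)n$ edges, then its double cover has a subgraph of minimum degree at least $(1+\eta)\frac{k-1}2$. So the edge density result~\cite[Theorem~1.9]{sz} follows as well. The conjecture of Addario-Berry, Havet, Linhares Sales, Reed and Thomass\'e~\cite{ahlrt} that motivated it has since been proved in full; see Riordan and Scott~\cite{rs}. We have not treated the results of~\cite{sz} on cycles and subdivisions.

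\paragraph{The size of $n_0$.}
All estimates in Sections~\ref{sec:main} and~\ref{sec:root} hold once $n$ exceeds a fixed power of $1/\eps$. For Theorem~\ref{thm:sz} we also need $(\log n)^c\le n^{\eps^2/15}$. So it suffices there that $\log n$ exceeds a polynomial in $c$ and $1/\eta$, whereas the regularity lemma leads to bounds of tower type.

\paragraph{Sparse hosts.}
Our losses in degree are proportional to $n$, so the argument needs $k$ to be linear in $n$. It would be interesting to know whether the exchange can be made to work for large trees of bounded degree in hosts of arbitrary order.

\begin{thebibliography}{99}

\bibitem{ahlrt}
Addario-Berry, L., Havet, F., Linhares Sales, C., Reed, B. and Thomass\'e, S.,
Oriented trees in digraphs,
{\em Discrete Mathematics} {\bf 313} (2013), 967--974.

\bibitem{aks}
Ajtai, M., Koml\'os, J. and Szemer\'edi, E.,
On a conjecture of Loebl, in
{\em Graph Theory, Combinatorics, and Algorithms (Kalamazoo, MI, 1992)} (1995), 1135--1146.

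\bibitem{bps}
Besomi, G., Pavez-Sign\'e, M. and Stein, M.,
Degree conditions for embedding trees,
{\em SIAM Journal on Discrete Mathematics} {\bf 33} (2019), 1521--1555.

\bibitem{gl}
Gao, Y. and Lo, A.,
Long antipaths in oriented graphs,
arXiv:2607.24738 (2026).

\bibitem{gs}
Grzesik, A. and Skrzypczyk, M.,
Antidirected paths in oriented graphs,
arXiv:2506.11866 (2025).

\bibitem{gh}
Gutin, G. and Hao, Y.,
Note on near-spanning balanced antidirected trees missing from regular tournaments,
arXiv:2610.02390 (2026).

\bibitem{hoeffding}
Hoeffding, W.,
Probability inequalities for sums of bounded random variables,
{\em Journal of the American Statistical Association} {\bf 58} (1963), 13--30.

\bibitem{jackson}
Jackson, B.,
Long paths and cycles in oriented graphs,
{\em Journal of Graph Theory} {\bf 5} (1981), 145--157.

\bibitem{ks}
Klimo\v{s}ov\'a, T. and Stein, M.,
Antipaths in oriented graphs,
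{\em Discrete Mathematics} {\bf 346} (2023), 113515.

\bibitem{ksz}
Koml\'os, J. and Szemer\'edi, E.,
Topological cliques in graphs,
{\em Combinatorics, Probability and Computing} {\bf 3} (1994), 247--256.

\bibitem{kss}
Kontogeorgiou, G., Santos, G. and Stein, M.,
Antidirected trees in directed graphs,
arXiv:2501.11726 (2025).

\bibitem{mader}
Mader, W.,
Existenz $n$-fach zusammenh\"angender Teilgraphen in Graphen gen\"ugend gro{\ss}er Kantendichte,
{\em Abh. Math. Sem. Univ. Hamburg} {\bf 37} (1972), 86--97.

\bibitem{pok}
Pokrovskiy, A.,
Hyperstability in the Erd\H{o}s--S\'os conjecture,
arXiv:2409.15191 (2024).

\bibitem{rs}
Riordan, O. and Scott, A.,
A short proof of the Erd\H{o}s--S\'os conjecture,
arXiv:2609.15893 (2026).

\bibitem{rrs}
R\"odl, V., Ruci\'nski, A. and Szemer\'edi, E.,
A Dirac-type theorem for 3-uniform hypergraphs,
{\em Combinatorics, Probability and Computing} {\bf 15} (2006), 229--251.

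\bibitem{st}
Skokan, J. and Tyomkyn, M.,
Alternating paths in oriented graphs with large semidegree,
{\em Electronic Journal of Combinatorics} {\bf 32(4)} (2025), P4.31.

\bibitem{survey}
Stein, M.,
Tree containment and degree conditions, in
{\em Discrete Mathematics and Applications}, Springer (2020), 459--486.

\bibitem{sz}
Stein, M. and Z\'arate-Guer\'en, C.,
Antidirected subgraphs of oriented graphs,
{\em Combinatorics, Probability and Computing} {\bf 33} (2024), 446--466. Statement numbers refer to arXiv:2212.00769.

\end{thebibliography}
\end{document}
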